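\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Fn}{\mathcal F_n}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\area}{area}

\title{Badly Ordered Farey Fractions at Every Separation:\\ the Thresholds $1/4$, $2/7$ and $3/\pi^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two terms $a/b<c/d$ of the Farey sequence $\Fn$ form a badly ordered pair when $a<c$ and $b>d$. Cipollini showed that the closest such pair encloses $(1/4+o(1))n$ terms, and Wang, Xie and Zhao found the exact minimum. We determine the whole distribution: we give an asymptotic formula for the number of badly ordered pairs enclosing at most $k$ terms, valid uniformly as $k-n/4\to\infty$. For $k=tn$ the order of growth changes from $n$ to $n^2$ at $t=2/7$, and to $n^2\log n$ at $t=3/\pi^2$. We also show that all pairs enclosing at most $3n/\pi^2$ terms lie in three explicit families. The constant $1/4$ improves to $3/\pi^2$ outside an exceptional set of fractions whose size has exact order $n\log n$, while every larger constant fails for a positive proportion of $\Fn$.
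\end{abstract}

\section{Introduction}

Write $\Fn$ for the reduced fractions in $[0,1]$ with denominator at most $n$, listed by size. A pair $a/b<c/d$ of terms of $\Fn$ is \emph{badly ordered} when
\[
 a<c,\qquad b>d.
\]
Its \emph{separation} is the number of terms of $\Fn$ in the open interval $(a/b,c/d)$. Our subject is the counting function
\[
 B(n,k)=\#\{\text{badly ordered pairs in $\Fn$ of separation at most $k$}\}.
\]

The Mayer--Erd\H{o}s problem, listed as Erd\H{o}s Problem 1005 \cite{Bloom}, asks for the least $k=f(n)$ with $B(n,k)>0$. Mayer \cite{Mayer} showed that $f(n)\to\infty$, and Erd\H{o}s \cite{Erdos} that $f(n)\gg n$. Van Doorn \cite{vanDoorn} obtained $(1/12-o(1))n\le f(n)\le n/4+O(1)$, and Cipollini \cite{Cipollini} proved $f(n)=(1/4+o(1))n$. Wang, Xie and Zhao \cite{WXZ} then established, with computer assistance in a finite range, van Doorn's conjecture that for $n\ge92$
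\[
 f(n)-\lfloor n/4\rfloor=1,2,2,4\quad\text{according as}\quad n\equiv0,1,2,3\pmod 4.
\]
They also showed that the separation is at least $5n/18-O(\sqrt n\log n)$ unless $b-2a\in\{1,2\}$.

The point at which $B(n,k)$ becomes positive is thus known exactly. We strengthen Cipollini's theorem by finding the size of $B(n,k)$ throughout the range beyond that point. Put
\[
 \kappa=\frac3{\pi^2}=0.30396\ldots,\qquad \theta(e)=\frac{\varphi(e)}e,\qquad
 S(z)=\sum_{1\le e<z}\Bigl(1-\frac ez\Bigr)\theta(e)\quad(z>0),
\]
and $z_+=\max(z,0)$. The function $S$ is the one used in \cite{Cipollini}. For integers $a\ge1$ let
\[
 \Psi_a(u,v)=S\Bigl(\frac{a+1}v\Bigr)-S\Bigl(\frac au\Bigr),\qquad
 R_a(t)=\{(u,v):0<v\le u\le1,\ \Psi_a(u,v)\le t\},
\]
and define
\begin{gather*}
 \beta(t)=\sum_{a\ge1}\theta(a)\theta(a+1)\area R_a\bigl(\min(t,\kappa)\bigr),\\
 \gamma(\lambda)=\sum_{1\le i<\lambda}\rho_i\,\frac{(\lambda-i)^2(2\lambda+i)}{6\lambda^2},\qquad
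 \rho_i=\prod_{p\nmid i}\Bigl(1-\frac2{p^2}\Bigr)\prod_{p\mid i}\Bigl(1-\frac2{p^2}+\frac1{p^3}\Bigr).
\end{gather*}
We shall see that $\beta$ is bounded and continuous, and positive exactly for $t>2/7$.

\begin{theorem}\label{thm:count}
As $k-n/4\to\infty$, uniformly for $k\le\kappa n^2$,
\[
 B(n,k)\sim\frac12\Bigl(k-\frac n4\Bigr)+\frac47\Bigl(k-\frac{5n}{18}\Bigr)_+
 +\beta\Bigl(\frac kn\Bigr)n^2
 +\gamma\Bigl(\frac k{\kappa n}\Bigr)n^2\Bigl(\log\frac{\kappa n^2}k+\frac k{3\kappa n^2}\Bigr).
\]
In particular, for fixed $t$, the quantity $B(n,tn)$ is asymptotic to a positive constant times
\[
 n\quad\text{if }\ \frac14<t\le\frac27,\qquad
 n^2\quad\text{if }\ \frac27<t\le\frac3{\pi^2},\qquad
 n^2\log n\quad\text{if }\ t>\frac3{\pi^2}.
\]
\end{theorem}

Since $|\Fn|\sim\kappa n^2$, the formula covers all scales of separation, including the transition windows around $2n/7$ and $\kappa n$. Up to the last transition we can also say what the pairs look like.

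\begin{theorem}\label{thm:class}
There is an absolute constant $C$ such that, for large $n$, every badly ordered pair of separation at most $\kappa n$ has one of the forms
\begin{align*}
 \textup{(I)}\quad&\frac ab<\frac{a+1}d, && a\le C\sqrt n\log n,\\
 \textup{(II)}\quad&\frac a{sa+1}<\frac{a+1}{sa}, && 2\le s\le\sqrt n,\\
 \textup{(III)}\quad&\frac a{s(a+1)}<\frac{a+1}{s(a+1)-1}, && 2\le s\le\sqrt n,
\end{align*}
with $s$ an integer. For each $t<\kappa$ there is $M(t)$ such that, for large $n$, a badly ordered pair of separation at most $tn$ has form \textup{(I)} with $a\le M(t)$, or form \textup{(II)} or \textup{(III)} with $s\le M(t)$.
\end{theorem}

Van Doorn's examples are of the forms (II) and (III) with $s=2$. The third theorem measures how many fractions stand in the way of replacing $1/4$ by a larger constant. Let $A(n,k)$ be the number of terms of $\Fn$ that are the smaller member of some badly ordered pair of separation at most $k$.

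\begin{theorem}\label{thm:exc}
For fixed $t>1/4$ and large $n$,
\[
 A(n,tn)\asymp_t
 \begin{cases}
  n,& t<3/\pi^2,\\
  n\log n,& t=3/\pi^2,\\
  n^2,& t>3/\pi^2.
 \end{cases}
\]
\end{theorem}

The proofs compare the separation of a pair with $\kappa n^2$ times its length. By the counting method of \cite{Cipollini,WXZ}, the difference is governed by the function $S(z)-\kappa z$ at a nearby rational of small denominator. Those papers bound increments of $S$ from below, with slopes smaller than $\kappa$. To reach $\kappa$ itself we prove the two-sided bound $|S(z)-\kappa z|\le3/20<\kappa/2$ for $z\ge2$. It shows that only the rationals $0$ and $1/s$ can push the separation substantially below $\kappa n$. The pairs are then counted according to the size of their numerators.

\section{Reduction to lengths}

Throughout, $n$ is large, $\mu$ is the M\"obius function, $\tau$ is the divisor function, and $\Phi(z)=\sum_{e\le z}\varphi(e)$. We use Mertens' estimate $\Phi(z)=\kappa z^2+O(z\log2z)$ for $z\ge1$.

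A badly ordered pair satisfies $1\le a<c\le d<b\le n$. We always write $N$ for its separation, and
\[
 x=\frac ab,\qquad y=\frac cd,\qquad i=c-a,\qquad j=b-d,\qquad L=n(y-x).
\]
Then $i,j\ge1$ and
\begin{equation}\label{eq:L}
 L=\frac nb(i+jy)=\frac nd(i+jx).
\end{equation}
In particular $L>i$ and $L>n/d>n/b$.

Dress \cite{Dress} proved that $\#(\Fn\cap(0,\xi])$ differs from $\xi\Phi(n)$ by at most $\Phi(n)/n$ for every $\xi\in[0,1]$. Hence
\begin{equation}\label{eq:dress}
 N=\frac{\Phi(n)}nL+O(n).
\end{equation}
So pairs with $N=O(n)$ satisfy $L\le K$ for some constant $K$. Whenever such a bound is in force, implied constants may depend on $K$.

\section{Auxiliary estimates}

Extend $S$ to an odd function on $\mathbb R$, and put
\[
 E(z)=S(z)-\kappa z.
\]
The function $S$ is continuous and vanishes on $[-1,1]$. For nonintegral $z>1$ and integers $m\ge1$,
\begin{equation}\label{eq:deriv}
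 S'(z)=\frac{\Phi(z)}{z^2},\qquad E'(z)\ll\frac{\log2z}z,\qquad S(m+1)-S(m)=\frac{\Phi(m)}{m(m+1)}.
\end{equation}
We quote from \cite[Lemma 2.1]{WXZ} the inequality
\begin{equation}\label{eq:Phi}
 \Phi(m)\ge\tfrac27m(m+1)\qquad(m=1,2,\ldots).
\end{equation}
Together with $\Phi(z)\le z^2$ it gives
\begin{equation}\label{eq:slope}
 \tfrac17\le S'(z)\le1\qquad(z>1,\ z\notin\mathbb Z).
\end{equation}

\begin{lemma}[Size of $E$]\label{lem:E}
We have $-\kappa\le E(z)\le0$ for $0\le z\le2$, and $|E(z)|\le3/20$ for $z\ge2$.
\end{lemma}

\begin{proof}
On $[0,1]$ we have $E(z)=-\kappa z$. On $[1,2]$ the function $E(z)=1-1/z-\kappa z$ is concave, is at least $-\kappa$ at both ends, and is at most $1-2\sqrt\kappa<0$. From \eqref{eq:deriv} we get the following values, with $E$ rounded to three decimals.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccccc}
 m&2&3&4&5&6&7&8&9\\ \hline
 S(m)&\frac12&\frac56&\frac76&\frac{22}{15}&\frac95&\frac{73}{35}&\frac{337}{140}&\frac{1709}{630}\\
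 -E(m)&0.108&0.079&0.049&0.053&0.024&0.042&0.025&0.023
\end{array}
\]
For $m\ge2$ we have $\Phi(m)\le m^2/2$, so $-1/2\le E''\le0$ on $(m,m+1)$. There $E$ lies above its chord and exceeds it by at most $1/16$. This settles $2\le z\le9$.

Now let $z\ge9$, and put $\mathfrak m(z)=\sum_{l\le z}\mu(l)/l$. We have
\begin{gather*}
 \theta(e)=\sum_{l\mid e}\frac{\mu(l)}l,\qquad
 \sum_{1\le g<w}\Bigl(1-\frac gw\Bigr)=\frac{w-1}2+\frac{\{w\}(1-\{w\})}{2w},\\
 \sum_{l\le z}\frac{\mu(l)}{l^2}=2\kappa+\frac{\mathfrak m(z)}z-\int_z^\infty\frac{\mathfrak m(w)}{w^2}\,dw,
\end{gather*}
the last by partial summation. Inserting these in turn into the definition of $S$ gives
\begin{equation}\label{eq:Eformula}
 E(z)=\frac1{2z}\sum_{l\le z}\mu(l)\Bigl\{\frac zl\Bigr\}\Bigl(1-\Bigl\{\frac zl\Bigr\}\Bigr)
 -\frac z2\int_z^\infty\frac{\mathfrak m(w)}{w^2}\,dw.
\end{equation}
Since $\mu(2l)=-\mu(l)$ for odd $l$, the number of $l\le z$ at which $\mu$ has a given sign is at most the number of odd squarefree integers up to $z$. As $9$ is not squarefree, this is less than $z/2$. So the first term of \eqref{eq:Eformula} has modulus at most $1/16$.

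For the second term we use two known bounds: $|\mathfrak m(w)|\le1/(69\log w)$ for $w\ge96955$ \cite{Ramare}, and $|\mathfrak m(w)|\le1/(2\sqrt w)$ for $3\le w\le7\cdot10^9$ \cite[Section 2]{Helfgott}. We need only their consequence $|\mathfrak m(w)|\le1/6$ for $w\ge9$. It gives $|E(z)|\le1/16+1/12<3/20$.
\end{proof}

The next lemma accounts for the threshold $2/7$.

\begin{lemma}[The regions $R_a$]\label{lem:regions}
For $0<v\le u\le1$ we have $\Psi_a(u,v)\ge2/7$, with strict inequality unless $u=v=1$. For $t>0$ the set $R_a(t)$ is compact, and on it
\begin{equation}\label{eq:compact}
 \frac1v\le\frac{a+1}v-\frac au\le7t.
\end{equation}
If $t<\kappa$, only finitely many $R_a(t)$ are nonempty. The series for $\beta$ converges uniformly, $\beta$ is continuous, and $\beta(t)>0$ if and only if $t>2/7$.
\end{lemma}

\begin{proof}
Put $X=a/u$, $Y=(a+1)/v$ and $m=\lfloor X\rfloor\ge a$. Then
\[
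 Y\ge\frac{a+1}aX\ge\frac{m+1}mX\ge m+1.
\]
By \eqref{eq:deriv} and \eqref{eq:Phi},
\[
 S(Y)-S(X)\ge\Phi(m)\Bigl(\frac1X-\frac1{m+1}\Bigr)+\frac{\Phi(m+1)}{m+1}\Bigl(1-\frac mX\Bigr)
 \ge\frac27\Bigl(2-\frac mX\Bigr)\ge\frac27.
\]
Equality throughout requires $X=m$ and $Y=m+1$, hence $m=a$ and $u=v=1$.

Next, $Y-X\ge1/v+a(u-v)$. With \eqref{eq:slope} this gives \eqref{eq:compact}, and compactness follows. If $t\le\kappa$ and $(u,v)\in R_a(t)$, then \eqref{eq:deriv} gives
\[
 t\ge\kappa(Y-X)+E(Y)-E(X)\ge\kappa+\kappa a(u-v)-O\Bigl(\frac{\log2a}a\Bigr).
\]
For $t<\kappa$ this bounds $a$. For $t=\kappa$ it shows that $\area R_a(\kappa)\ll a^{-2}\log2a$, so the series converges uniformly. Each term is continuous in $t$, because $\Psi_a$ is strictly decreasing in $v$ and so has level sets of area zero. Finally $\Psi_6(1,1)=\Phi(6)/42=2/7$, so $R_6(t)$ has positive area for $t>2/7$.
\end{proof}

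The following count is that of \cite[Sections 3--4]{Cipollini} and \cite[Lemma 3.2]{WXZ}, stated for an arbitrary interval.

\begin{lemma}[Local count]\label{lem:local}
Let $h/s$ be reduced, with $s\ge1$, and let $0\le x<y\le1$. Put $X=n(sx-h)$, $Y=n(sy-h)$ and $W=2+\max(|X|,|Y|)$. Then
\[
 \#\bigl(\Fn\cap(x,y)\bigr)=\frac ns\bigl(S(Y)-S(X)\bigr)+O(W\log W).
\]
\end{lemma}

\begin{proof}
Sort the fractions $p/q$ by $e=sp-hq$. The value $e=0$ gives at most one. For $e\ne0$ the condition on $q$ is that it lie in the real interval
\[
 J_e=\{q:0<q\le n,\ Xq<en<Yq\},
\]
which is empty unless $|e|<W$. A common divisor $l$ of $p$ and $q$ divides $e$. For $l\mid e$, the solutions of $sp-hq=e$ with $l\mid p$ and $l\mid q$ correspond to one residue class of $q$ modulo $ls$. By M\"obius inversion, $e$ therefore contributes $\theta(|e|)|J_e|/s+O(\tau(|e|))$.

For $e,Z>0$ the set $\{q:0<q\le n,\ en<Zq\}$ has length $n(1-e/Z)_+$. Hence $\sum_{e>0}\theta(e)|J_e|=n(S(Y_+)-S(X_+))$. In the same way the negative $e$ give $n(S((-X)_+)-S((-Y)_+))$. Add these, using that $S$ is odd and that $\sum_{e\le W}\tau(e)\ll W\log W$.
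\end{proof}

\begin{lemma}[Separation and length]\label{lem:sep}
Consider a badly ordered pair with $L\le K$.
\begin{enumerate}
\item[\textup{(a)}] We have
\[
 N=n\Bigl(S\Bigl(\frac{nc}d\Bigr)-S\Bigl(\frac{na}b\Bigr)\Bigr)+O(a\log2a).
\]
In particular, if $a\le\sqrt n$, then $N=\kappa nL+O(na^{-1}\log2a)$.
\item[\textup{(b)}] If $a>\sqrt n$, there is a reduced $h/s$ with $1\le h\le s\le\sqrt n$ and $|sx-h|<n^{-1/2}$. With $r=sa-hb$ and $r'=sc-hd$,
\[
 N=\kappa nL+\frac ns\Bigl(E\Bigl(\frac{nr'}d\Bigr)-E\Bigl(\frac{nr}b\Bigr)\Bigr)+O(\sqrt n\log n).
\]
In particular $N=\kappa nL+O(a+\sqrt n\log n)$.
\item[\textup{(c)}] If $a/b$ lies outside a certain set of $O(n^{7/4})$ fractions, then $N=\kappa nL+O(n^{3/4})$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), apply Lemma \ref{lem:local} at $0/1$, where $W\ll a$, and then use \eqref{eq:deriv}.

In (b), Dirichlet's theorem provides $h/s$, and $h\ne0$ because $x>n^{-1/2}$. In Lemma \ref{lem:local} we have $|X|<\sqrt n$ and $Y=X+sL$, so $W\ll\sqrt n$. This gives the formula. The last assertion holds because $E$ is bounded and $1/s\le2x\ll a/n$.

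For (c), exclude the fractions with $a\le\sqrt n$, and those for which (b) gives $s\le n^{1/4}$. Each choice of $b,s,h$ allows at most $2\sqrt n/s+1$ values of $a$, so $O(n^{7/4})$ fractions are excluded. For the others apply (b).
\end{proof}

The first part of the next lemma is a classical correlation estimate; see \cite{Mirsky}.

\begin{lemma}[Totient correlations]\label{lem:corr}
Uniformly for real $Z\ge1$ and integers $i\ge1$,
\[
 \sum_{a\le Z}\theta(a)\theta(a+i)=\rho_iZ+O\bigl(\log^2(Z+i)\bigr).
\]
Moreover $\rho_i\ge\rho_1>0$, and $\gamma(\lambda)\sim\kappa^2\lambda^2/2$ as $\lambda\to\infty$.
\end{lemma}

\begin{proof}
The sum equals
\[
 \sum_{\substack{l\le Z,\ l'\le Z+i\\ (l,l')\mid i}}\frac{\mu(l)\mu(l')}{ll'}\Bigl(\frac Z{[l,l']}+O(1)\Bigr).
\]
Since $[l,l']\ge\max(l,l')$, removing the size restrictions from the main term costs $O(\log2Z)$. The resulting Euler product is $\rho_i$.

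Also $\rho_i=\rho_1\sum_{l\mid i}\mu(l)^2\prod_{p\mid l}(p^3-2p)^{-1}$. So $\rho_i\ge\rho_1>0$, and $\rho_i$ has mean value $\prod_p(1-2p^{-2}+p^{-4})=4\kappa^2$. Partial summation gives
\[
 \gamma(\lambda)\sim4\kappa^2\lambda^2\int_0^1\frac{(1-z)^2(2+z)}6\,dz=\frac{\kappa^2\lambda^2}2.\qedhere
\]
\end{proof}

The last estimate is needed only for the case $t=\kappa$ of Theorem \ref{thm:exc}. For $\xi\ge0$, let $D_m(\xi)$ be the number of reduced fractions in $(0,\xi]$ with denominator at most $m$, minus $\xi\Phi(m)$. This function has period $1$.

\begin{lemma}[Discrepancy at rational points]\label{lem:disc}
Let $r\ge2$ and $1\le m\le2r$ be integers. Then $|D_m(b/r)|\le r/\log^2r$ for all but $O(r^{2/3})$ residues $b$ modulo $r$.
\end{lemma}

\begin{proof}
We may suppose $r$ is large. As in Franel's work \cite{Franel}, M\"obius inversion gives $D_m(\xi)=-\sum_{lg\le m}\mu(l)\{g\xi\}$. For integers $z$ put $\psi(z)=\{z/r\}-(r-1)/(2r)$. Since $\sum_{lg\le m}\mu(l)=1$,
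\[
 D_m(b/r)=-\sum_{lg\le m}\mu(l)\psi(gb)+O(1).
\]
The prime number theorem, in the form $\sum_{l\le z}\mu(l)\ll z/\log^42z$, shows that the terms with $g\le\sqrt m$ contribute $O(r/\log^3r)$.

In the other terms $l<\sqrt m$, and for each $l$ the variable $g$ runs over an interval $I$ of length at most $2r$. The function $\psi$ has mean zero modulo $r$, and its Fourier coefficient at a frequency $w$ with $0<|w|\le r/2$ is $O(1/|w|)$. Writing $\|\cdot\|$ for the distance to the nearest integer, we obtain
\[
 \sum_{b\bmod r}\Bigl|\sum_{g\in I}\psi(gb)\Bigr|
 \ll\sum_{1\le w\le r/2}\frac1w\sum_{b\bmod r}\min\Bigl(r,\frac1{\|wb/r\|}\Bigr)
 \ll r\log r\sum_{1\le w\le r}\frac{(w,r)}w\ll r\tau(r)\log^2r.
\]
Summing over $l$, we see that the terms with $g>\sqrt m$ contribute more than $r/(2\log^2r)$ in modulus for only $O(r^{1/2}\tau(r)\log^4r)=O(r^{2/3})$ residues $b$.
\end{proof}

\section{The classification}

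This section proves Theorem \ref{thm:class}. All pairs considered here have $L\le K$.

\subsection{When the numerator is small}

Lemma \ref{lem:E} gives $E(na/b)\le3/20$, and also $E(nc/d)\ge-3/20$ because $nc/d\ge2$. Since $L>i$, Lemma \ref{lem:sep}(a) yields
\begin{equation}\label{eq:itwo}
 N\ge\Bigl(2\kappa-\frac3{10}-o(1)\Bigr)n\qquad\text{if } i\ge2\text{ and }a\le n^{2/3}.
\end{equation}
Note that $2\kappa-3/10>\kappa$.

\subsection{When the numerator is large}

\begin{lemma}[Gain away from the families]\label{lem:gain}
If $a>\sqrt n$ and the pair is not of form \textup{(II)} or \textup{(III)}, then
\[
 N\ge\kappa n+\kappa(n-b)+\frac a{300}-O(\sqrt n\log n).
\]
\end{lemma}

\begin{proof}
Take $h,s,r,r'$ from Lemma \ref{lem:sep}(b), and put
\[
 X=\frac{nr}b,\qquad Y=\frac{nr'}d,\qquad w=(i-1)s+jh\ge1.
\]
Then $r'-r=w+s$. We first show that
\begin{equation}\label{eq:loss}
 E(Y)-E(X)\ge-\frac3{10}w.
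\end{equation}
By Lemma \ref{lem:E} and oddness, $|E|\le\kappa$ everywhere, and $E(z)\le3/20$ unless $-2<z<0$. Since $r$ is an integer and $n/b\ge1$, it follows that $E(X)\le3/20$ unless $r=-1$. Likewise $E(Y)\ge-3/20$ unless $r'=1$.

If $w\ge2$, then $r'-r\ge3$, so at most one of these exceptions occurs. Thus $E(Y)-E(X)\ge-\kappa-3/20>-3/5$, which gives \eqref{eq:loss}. If $w=1$, then $i=j=h=1$. Now $r=-1$ means $b=sa+1$, and $r'=1$ means $d=s(a+1)-1$. In either case $c\le d$ forces $s\ge2$, and the pair has form (II) or (III). So neither exception occurs, and \eqref{eq:loss} holds again.

Put $P=i-1+jx$. By \eqref{eq:L} we have $L\ge n/b+P$, and in particular $P\le K$. Also $|sP-w|=j|sx-h|\le wn^{-1/2}$, so $w/s=P+O(n^{-1/2})$. Lemma \ref{lem:sep}(b) and \eqref{eq:loss} now give
\[
 N\ge\frac{\kappa n^2}b+\Bigl(\kappa-\frac3{10}\Bigr)nP-O(\sqrt n\log n).
\]
To finish, use $n^2/b\ge2n-b$, $nP\ge a$ and $\kappa-3/10>1/300$.
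\end{proof}

For the forms (II) and (III), apply Lemma \ref{lem:local} at $1/s$. The values of $(X,Y)$ are $(-n/b,\,sn/(b-1))$ and $(-sn/b,\,n/(b-1))$ respectively. Since $S$ is $1$-Lipschitz, both forms satisfy
\begin{equation}\label{eq:family}
 N=nG_s(b/n)+O(s\log s),\qquad G_s(u)=\frac{S(1/u)+S(s/u)}s.
\end{equation}
The function $G_s$ decreases on $(0,1]$, so by Lemma \ref{lem:E}
\begin{equation}\label{eq:Gs}
 G_s(u)\ge\frac{S(s)}s\ge\kappa-\frac3{20s}.
\end{equation}
For later use we note that the definition of $S$ gives
\begin{equation}\label{eq:G23}
 G_2(u)=\frac14+(1-u),\qquad G_3(u)=\frac5{18}+\frac79(1-u)\qquad\Bigl(\frac34\le u\le1\Bigr).
\end{equation}
The fractions in (II) are reduced exactly when $(a+1,s)=1$, and those in (III) exactly when $(a,s)=1$. So in each form $b$ runs through $\varphi(s)$ residue classes modulo $s^2$.

\begin{proof}[Proof of Theorem \ref{thm:class}]
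Let $N\le\kappa n$. By \eqref{eq:dress}, $L$ is bounded by an absolute constant. If the pair is not of form (II) or (III), Lemma \ref{lem:gain} gives $a\ll\sqrt n\log n$. Then \eqref{eq:itwo} gives $i=1$, so the pair has form (I).

Now let $N\le tn$ with $t<\kappa$ fixed. If $a\le\sqrt n$, then $i=1$ by \eqref{eq:itwo}, and Lemma \ref{lem:sep}(a) with $L>1$ bounds $a$ in terms of $t$. If $a>\sqrt n$, then Lemma \ref{lem:gain} forces form (II) or (III), and \eqref{eq:family} and \eqref{eq:Gs} bound $s$ in terms of $t$.
\end{proof}

\section{The asymptotic formula}

Pairs with a bounded numerator are counted directly. For the remaining pairs, once $k/n$ is near or above $\kappa$, we replace the condition on $N$ by a condition on $L$.

\subsection{Pairs with fixed numerators}

\begin{lemma}[Fixed numerators]\label{lem:fixed}
Fix $a\ge1$. Uniformly for $0<t\le1$, the number of badly ordered pairs $a/b<(a+1)/d$ with $N\le tn$ is
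\[
 \theta(a)\theta(a+1)\,n^2\area R_a(t)+O_a(n).
\]
If $t\le2/7+o(1)$, the error is $o(n)$. There is a constant $C_a$ such that no such pair exists when $t<2/7-C_a/n$.
\end{lemma}

\begin{proof}
Call an integer point $(b,d)$ admissible if $0<d<b\le n$ and $(a,b)=(a+1,d)=1$. By \eqref{eq:compact}, an admissible point of $nR_a(t)$ has $d\ge n/7\ge a+1$, and so gives a badly ordered pair, with $L\le7$. A pair with $N\le tn$ also has $L\ll1$. In both cases Lemma \ref{lem:sep}(a) gives $|N-n\Psi_a(b/n,d/n)|\le C_a$ for some constant $C_a$. The count therefore lies between the numbers of admissible points in the two sets
\[
 R^\pm=nR_a(t\pm C_a/n).
\]
The last assertion now follows from Lemma \ref{lem:regions}.

Tile the plane by squares of side $q=a(a+1)$, open on the left and at the bottom, with a corner at $(n,n)$. A square contained in $\{0<d<b\le n\}$ holds exactly $\theta(a)\theta(a+1)q^2$ admissible points. So the error comes only from squares that meet $R^+$ and also meet either the diagonal or $R^+\setminus R^-$. In the relevant region $\Psi_a$ is Lipschitz, by \eqref{eq:compact}, and $\partial\Psi_a/\partial v\le-1/7$, by \eqref{eq:slope}. Hence each column contains $O_a(1)$ such squares, and the error is $O_a(n)$.

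If $t\le2/7+o(1)$, then Lemma \ref{lem:regions} and compactness show that $R^+$ lies within distance $o(n)$ of $(n,n)$. Only $o(n)$ columns are then involved.
\end{proof}

\subsection{Counting by length}

For an integer $M\ge0$, let $B_M(\lambda)$ count the badly ordered pairs with $a>M$ and $N\le\kappa\lambda n$. Let $B_M^*(\lambda)$ count those with $a>M$ and $L\le\lambda$.

\begin{lemma}[Comparison]\label{lem:compare}
For bounded $\lambda$ and fixed $M\ge1$,
\[
 B_M(\lambda)=B_M^*(\lambda)+O\Bigl(\frac{n^2\log2M}M\Bigr)+O_M(n^{7/4}).
\]
\end{lemma}

\begin{proof}
All pairs involved have $L\le K$ for a constant $K$, and hence $i<K$. A pair counted by just one of the two functions satisfies $|L-\lambda|\le|L-N/(\kappa n)|$. By Lemma \ref{lem:sep}(a) and (b), this is $O(\Delta_a)$, where
\[
 \Delta_a=\frac{\log2a}a+\frac an+\frac{\log n}{\sqrt n}.
\]
With $a,i,b$ fixed, consecutive values of $d$ change $L$ by at least $a/n$. So each $a$ accounts for $O(n+n^2\Delta_a/a)$ such pairs. The sum over $M<a\le n/M$ is within the stated error.

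If $a>n/M$, then $j\le KM$ by \eqref{eq:L}. By Lemma \ref{lem:sep}(c), all but $O_M(n^{7/4})$ of the pairs in question have $|L-\lambda|\ll n^{-1/4}$. With $a,i,j$ fixed, \eqref{eq:L} shows that $L$ decreases by at least $1/n$ when $b$ increases by $1$. This leaves $O(n^{3/4})$ values of $b$, and so $O_M(n^{7/4})$ pairs.
\end{proof}

\begin{lemma}[Pairs of given length]\label{lem:length}
\leavevmode
\begin{enumerate}
\item[\textup{(a)}] For fixed $M\ge0$, uniformly for $0<\lambda\le\log^4n$,
\[
 B_M^*(\lambda)=\gamma(\lambda)n^2\bigl(\log n+O_M(\log\log n)\bigr)+O\Bigl(\frac{\lambda n^2}{\log n}\Bigr).
\]
\item[\textup{(b)}] If $\lambda\to\infty$ and $\lambda\le n$, then
\[
 B_0^*(\lambda)\sim\frac{\kappa^2\lambda^2n^2}2\Bigl(\log\frac n\lambda+\frac\lambda{3n}\Bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For real $0<a<c\le n$, let $V(a,c)$ be the area of
\[
 \Bigl\{(b,d):c\le d<b\le n,\ \frac cd-\frac ab\le\frac\lambda n\Bigr\}.
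\]
This set is empty unless $c-a<\lambda$. Its boundary lies on four monotone curves of length $O(n)$. So for positive integers $l,l'$ it contains $V(a,c)/(ll')+O(n)$ points of $l\mathbb Z\times l'\mathbb Z$. By M\"obius inversion, the number of badly ordered pairs with numerators $a,c$ and $L\le\lambda$ is
\begin{equation}\label{eq:V}
 \theta(a)\theta(c)V(a,c)+O\bigl(n\tau(a)\tau(c)\bigr).
\end{equation}
We sum the errors using $\sum_{a\le Z}\tau(a)\tau(a+i)\ll Z\log^32Z$ for $i\le Z$, which follows from the Cauchy--Schwarz inequality.

(a) Put $Z=n/\log^5n$ and $u=b/n$. The condition $L\le\lambda$ is equivalent to
\begin{equation}\label{eq:j}
 b-d\le\frac{nu(\lambda u-i)}{a+\lambda u}.
\end{equation}
It implies $b>n/\lambda$. For $a\le Z$ we then have $c/d\le\lambda(Z+1)/n<1$, so the condition $c\le d$ is automatic, and
\[
 V(a,a+i)=n^2\int_0^1\frac{u(\lambda u-i)_+}{a+\lambda u}\,du.
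\]
When $i<\lambda u\le\log^4n$, Lemma \ref{lem:corr} and partial summation give
\[
 \sum_{M<a\le Z}\frac{\theta(a)\theta(a+i)}{a+\lambda u}=\rho_i\bigl(\log n+O_M(\log\log n)\bigr).
\]
Also $\int_0^1u(\lambda u-i)_+\,du=(\lambda-i)^2(2\lambda+i)/(6\lambda^2)$ for $i<\lambda$. So the range $M<a\le Z$ produces the stated main term, and its errors in \eqref{eq:V} total $O(\lambda n^2/\log^2n)$.

For $a>Z$ we ignore coprimality. Since $b-d$ is a positive integer, \eqref{eq:j} allows at most $nu(\lambda u-i)_+/a$ values of $d$. Summing this increasing function of $b$, and then summing over $i$, gives $O((\gamma(\lambda)n^2+\lambda^2n)/a)$. As $\sum_{Z<a\le n}1/a\ll\log\log n$, this range is absorbed by the error terms.

(b) For $\lambda\le\log^4n$ the claim follows from (a) and Lemma \ref{lem:corr}. Let $\lambda>\log^4n$. The errors in \eqref{eq:V} total $O(\lambda n^2\log^3n)$. The function $V$ is nondecreasing in $a$ and nonincreasing in $c$. Moreover $V(a,c)\le n^2\min(1,\lambda/c)$, because $c/d-a/b\ge c(b-d)/n^2$. Apply partial summation in $a$ and then in $c$, using $\sum_{e\le z}\theta(e)=2\kappa z+O(\log(z+2))$. Each step costs $O(\lambda n^2\log^2n)$, so
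\[
 B_0^*(\lambda)=4\kappa^2\iint_{0<a<c\le n}V(a,c)\,da\,dc+O(\lambda n^2\log^3n),
\]
and the error is $o(\lambda^2n^2)$.

The integral is a four-dimensional volume. Substitute $a=xb$ and $c=yd$, with Jacobian $bd$, and integrate over $bx/y<d<b\le n$. With $\delta=\lambda/n$, the volume becomes
\[
 \frac{n^4}8\iint_{\substack{0<x<y\le1\\ y-x\le\delta}}\Bigl(1-\frac{x^2}{y^2}\Bigr)dx\,dy
 =\frac{n^4}8\Bigl(\int_0^\delta\frac{2y}3\,dy+\int_\delta^1\Bigl(\frac{\delta^2}y-\frac{\delta^3}{3y^2}\Bigr)dy\Bigr).
\]
This equals $\frac18n^4\delta^2(\log(1/\delta)+\delta/3)$. Since $\log(1/\delta)+\delta/3\ge1/3$, part (b) follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:count}}

Put $t=k/n$ and $\lambda=t/\kappa$. It suffices to prove the formula along every sequence $(n,k)$ with $k-n/4\to\infty$ and $k\le\kappa n^2$. Along such a sequence $n\to\infty$. By passing to subsequences we may assume that $t\to t_0\in[1/4,\infty]$.

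\subsubsection*{When $t_0<\kappa$}

Here $\gamma(\lambda)=0$ eventually. By Theorem \ref{thm:class} and Lemma \ref{lem:regions}, there is a fixed $M\ge3$ with two properties. First, $R_a(t)$ is empty for $a>M$. Second, every pair counted has form (I) with $a\le M$, or form (II) or (III) with $s\le M$. Since $b\gg n$, these finitely many families are disjoint for large $n$.

If $t_0>2/7$, the forms (II) and (III) give $O(n)$ pairs. Lemma \ref{lem:fixed} then yields $B(n,k)=\beta(t)n^2+O(n)$, which suffices because $\beta(t_0)>0$.

Let $t_0\le2/7$. For $s\ge4$, \eqref{eq:deriv} and \eqref{eq:Phi} give $S(s)\ge\frac76+\frac27(s-4)>\frac27s$. So by \eqref{eq:family} and \eqref{eq:Gs} only $s=2,3$ occur. For these, \eqref{eq:G23} and monotonicity force $b\ge3n/4$, and the separations are
\[
 \frac n4+(n-b)+O(1)\quad(s=2),\qquad \frac{5n}{18}+\frac79(n-b)+O(1)\quad(s=3).
\]
In each of the two forms the values of $b$ have density $1/4$ for $s=2$, and $2/9$ for $s=3$. The forms (II) and (III) therefore contribute
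\[
 \frac12\Bigl(k-\frac n4\Bigr)+\frac47\Bigl(k-\frac{5n}{18}\Bigr)_++O(1).
\]
If $t_0<2/7$, then form (I) contributes nothing, by Lemma \ref{lem:fixed}, and $\beta(t)=0$. If $t_0=2/7$, it contributes $\beta(t)n^2+o(n)$, while $k-n/4\gg n$. The formula holds in both cases.

\subsubsection*{When $t_0=\kappa$}

Fix $M\ge1$. By \eqref{eq:itwo}, the pairs with $a\le M$ have $i=1$, so Lemma \ref{lem:fixed} counts them. Lemmas \ref{lem:compare} and \ref{lem:length}(a) count the rest. Since $\area R_a(t)\to\area R_a(\kappa)$, we get
\[
 \frac{B(n,k)}{n^2}=\sum_{a\le M}\theta(a)\theta(a+1)\area R_a(\kappa)
 +(1+o(1))\gamma(\lambda)\log n+O\Bigl(\frac{\log2M}M\Bigr)+o(1).
\]
As $M$ is arbitrary and $\beta(t)\to\beta(\kappa)>0$, it follows that
\[
 B(n,k)\sim\beta(t)n^2+\gamma(\lambda)n^2\log n.
\]
This is the required formula, since its two linear terms are negligible and $\log(\kappa n^2/k)=\log n+O(1)$.

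\subsubsection*{When $t_0>\kappa$}

Suppose that $t_0$ is finite. There are $O(n^2)$ pairs with $a=1$ and $L\ll1$. Lemmas \ref{lem:compare} and \ref{lem:length}(a) with $M=1$ give $B(n,k)\sim\gamma(\lambda)n^2\log n$, and $\gamma(\lambda)\gg1$.

Suppose that $t_0=\infty$. By \eqref{eq:dress} and the bound $L\le n$, we have $B_0^*(\lambda^-)\le B(n,k)\le B_0^*(\lambda^+)$ for some $\lambda^\pm\le n$ with $\lambda^\pm\sim\lambda$. Replacing $\lambda$ by $\lambda^\pm$ changes the quantity $\log(n/\lambda)+\lambda/(3n)\ge1/3$ by $o(1)$. So Lemmas \ref{lem:length}(b) and \ref{lem:corr} give
\[
 B(n,k)\sim\gamma(\lambda)n^2\Bigl(\log\frac n\lambda+\frac\lambda{3n}\Bigr).
\]
In both cases the first three terms of the formula are of smaller order than the last. Theorem \ref{thm:count} is proved. \qed

\section{The exceptional set}

We turn to Theorem \ref{thm:exc}.

\subsection{Away from the threshold}

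Let $1/4<t<\kappa$. Theorem \ref{thm:class} gives $A(n,tn)\ll_tn$. Form (II) with $s=2$ gives $A(n,tn)\gg_tn$, by \eqref{eq:family} and \eqref{eq:G23}.

Let $t>\kappa$, and fix $\delta>0$ small in terms of $t$. Take $1\le a\le\delta n$ and $(1-\delta)n<b\le n$ with $a+b$ coprime to $a(a+1)$. Then $a/b$ and $(a+1)/(b-1)$ are reduced and form a badly ordered pair with $L=1+O(\delta)$. By Lemma \ref{lem:corr}, the number of choices is
\[
 \sum_{a\le\delta n}\Bigl(\delta n\,\theta(a)\theta(a+1)+O\bigl(\tau(a)\tau(a+1)\bigr)\Bigr)\sim\rho_1\delta^2n^2.
\]
By Lemma \ref{lem:sep}(c), all but $O(n^{7/4})$ of them have $N\le tn$. Hence $A(n,tn)\asymp_tn^2$.

\subsection{The lower bound at the threshold}

For integers $m\ge1$ put
\[
 \eps_m=E(m+1)-E(m)=\frac{\Phi(m)}{m(m+1)}-\kappa,\qquad \omega_m=\int_m^{m+2}|E'(z)|\,dz.
\]
Chowla \cite{Chowla} proved that $\int_1^Z(\Phi(z)-\kappa z^2)^2\,dz\sim Z^3/(6\pi^2)$. Thus $\int_Z^{2Z}E'(z)^2\,dz\ll1/Z$. The Cauchy--Schwarz inequality and a dyadic decomposition give, for $Z\ge2$,
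\begin{equation}\label{eq:chowla}
 \sum_{m\le Z}m\eps_m^2\ll\log Z,\qquad \sum_{m\le Z}\omega_m\ll\log Z.
\end{equation}

Let $\eta_a=(-\eps_a)_+$. For $a\ge2$ we have the identity
\[
 (a+1)\eps_a-(a-1)\eps_{a-1}=\theta(a)-2\kappa,
\]
and the right side is below $-1/10$ when $a$ is even. So $\sum_{a\le Z}|\eps_a|\gg\log Z$. On the other hand $\sum_{a\le Z}\eps_a$ telescopes, and is bounded by Lemma \ref{lem:E}. Therefore $\sum_{a\le Z}\eta_a\gg\log Z$ for large $Z$. Two applications of Cauchy--Schwarz give
\[
 \Bigl(\sum_{a\le Z}\eta_a\Bigr)^2\le\Bigl(\sum_{a\le Z}\theta(a)\eta_a\Bigr)
 \Bigl(\sum_{a\le Z}a\eta_a^2\Bigr)^{1/2}\Bigl(\sum_{a\le Z}\frac1{a\theta(a)^2}\Bigr)^{1/2}.
\]
By \eqref{eq:chowla} and the standard bound $\sum_{a\le Z}\theta(a)^{-2}\ll Z$, we conclude that
\begin{equation}\label{eq:deficit}
 \sum_{a\le Z}\theta(a)\eta_a\gg\log Z.
\end{equation}

Take $a\le n^{1/5}$ with $\eta_a\ge n^{-1/2}$, and put $g(\nu)=S((a+1)\nu)-S(a\nu)$. Then $g(1)=\kappa-\eta_a$, and for almost all $\nu\ge1$
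\[
 g'(\nu)\le\frac{\Phi((a+1)\nu)-\Phi(a\nu)}{(a+1)\nu^2}\le\frac{\nu+1}\nu\le2.
\]
There are $\gg\theta(a)\eta_an$ integers $b$ coprime to $a$ with $1\le n/b\le1+\eta_a/4$. For each, choose $d\equiv1\pmod{a+1}$ with $1\le b-d\le a+1$. The pair $a/b<(a+1)/d$ is badly ordered and has $L\ll1$. By Lemma \ref{lem:sep}(a) and \eqref{eq:slope},
\[
 N=ng(n/b)+O(a^2)\le\kappa n-\tfrac12\eta_an+O(n^{2/5})\le\kappa n.
\]
The $a\le n^{1/5}$ with $\eta_a<n^{-1/2}$ contribute $o(1)$ to \eqref{eq:deficit}. Summing over the others gives $A(n,\kappa n)\gg n\log n$.

\subsection{The upper bound at the threshold}

Let $a/b$ be the smaller member of a badly ordered pair with $N\le\kappa n$. Put
\[
 \nu=\frac nb\ll1,\qquad X=\nu a,\qquad m=\lfloor X\rfloor,
\]
so that $a\le m\le n$. We shall show that, apart from $O(n\log n)$ fractions $a/b$,
\begin{equation}\label{eq:goal}
 \nu-1\ll\omega_m.
\end{equation}
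This is enough. Indeed, \eqref{eq:goal} gives $0\le m-a\ll m\omega_m$, so each $m$ allows $O(1+m\omega_m)$ values of $a$. Given $m$ and $a$, we have $na/(m+1)<b\le na/m$, which allows $O(n/m)$ values of $b$. By \eqref{eq:chowla} the total is
\[
 \ll n\sum_{m\le n}\Bigl(\frac1m+\omega_m\Bigr)\ll n\log n.
\]

Suppose first that $a\le\sqrt n$. Since $nc/d=X+L\ge X+\nu$, \eqref{eq:slope} gives
\[
 S(nc/d)-S(X)\ge S(X+1)-S(X)+\frac{\nu-1}7\ge\kappa-\omega_m+\frac{\nu-1}7.
\]
Hence $\nu-1\ll\omega_m+(a\log n)/n$ by Lemma \ref{lem:sep}(a). So either \eqref{eq:goal} holds or $n-b\ll a\log n$. The second alternative covers $O(n\log n)$ fractions.

Now suppose that $a>\sqrt n$. The forms (II) and (III) account for $O(\sum_{s\le\sqrt n}n/s)=O(n\log n)$ fractions, which we discard. For the rest, Lemma \ref{lem:gain} gives
\[
 a\ll\sqrt n\log n,\qquad n-b\ll\sqrt n\log n,\qquad\text{and so}\qquad m=a+O(\log^2n).
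\]
For each $a$, apply Lemma \ref{lem:disc} with $r=a$ and $r=a+1$, and with each of the $O(\log^2n)$ possible values of $m$. A residue class modulo $r$ contains $O(\log n)$ of the possible $b$. After discarding $n^{5/6+o(1)}$ further fractions in all, we may therefore assume that
\[
 \Bigl|D_m\Bigl(\frac ba\Bigr)\Bigr|+\Bigl|D_m\Bigl(\frac{b-1}{a+1}\Bigr)\Bigr|\ll\frac a{\log^2a}\ll\sqrt n.
\]
Let $q/p$ be a reduced fraction with $p\le m$ and $(b-1)/(a+1)<q/p<b/a$. Then $q<mb/a\le n$, so $p/q$ is a term of $\Fn$ strictly between $a/b$ and $c/d$. Counting these fractions gives
\[
 N\ge\Phi(m)\frac{a+b}{a(a+1)}-O(\sqrt n).
\]
Here $\Phi(m)=(\kappa+\eps_m)m(m+1)$ with $|\eps_m|\le\omega_m$, and $m(m+1)\ge X(X-1)\ge\nu^2a(a-1)$. Therefore
\[
 \kappa n\ge N\ge(\kappa+\eps_m)\,n\nu\,\frac{a-1}{a+1}-O(\sqrt n)\ge\kappa n\nu-O(n\omega_m+\sqrt n).
\]
So either \eqref{eq:goal} holds or $n-b\ll\sqrt n$. Since $a\ll\sqrt n\log n$, the second alternative again covers $O(n\log n)$ fractions. Theorem \ref{thm:exc} is proved. \qed

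\section{Conclusion}

Each of the three thresholds has its own source. Badly ordered pairs first appear at separation $n/4+O(1)$, around $1/2$. They become quadratically many beyond $2n/7$, where the pairs $6/b<7/d$ enter. Beyond $3n/\pi^2$ they involve a positive proportion of $\Fn$, so the constant $3/\pi^2$ in Theorem \ref{thm:class} cannot be increased. Theorem \ref{thm:count} counts the pairs asymptotically across all these ranges. For the number $A(n,k)$ of their smaller members we have proved only the order of magnitude, for each fixed value of $k/n$.

\section*{Acknowledgments and contribution statement}

This paper was prepared by an AI system and has not been formally verified. The function $S$ and the count behind Lemma \ref{lem:local} are taken from Cipollini \cite{Cipollini}. The use of one Dirichlet approximation with $s\le\sqrt n$, and inequality \eqref{eq:Phi}, are due to Wang, Xie and Zhao \cite{WXZ}. The families (II) and (III) extend van Doorn's examples \cite{vanDoorn}, and the case $s=3$ is singled out in the computations of \cite{WXZ}. Formula \eqref{eq:Eformula} is closely related to the decomposition of the totient remainder by Kaczorowski and Wiertelak \cite{KW}.

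\begin{thebibliography}{99}

\bibitem{Bloom}
T.~F. Bloom, Erd\H{o}s Problem \#1005, \url{https://www.erdosproblems.com/1005}.

\bibitem{Chowla}
S.~Chowla, Contributions to the analytic theory of numbers, \emph{Math. Z.} \textbf{35} (1932), 279--299.

\bibitem{Cipollini}
R.~Cipollini, Optimality of Wouter van Doorn's upper bound for the Mayer--Erd\H{o}s Farey problem, arXiv:2607.23302, 2026.

\bibitem{Dress}
F.~Dress, Discr\'epance des suites de Farey, \emph{J. Th\'eor. Nombres Bordeaux} \textbf{11} (1999), 345--367.

\bibitem{Erdos}
P.~Erd\H{o}s, A note on Farey series, \emph{Quart. J. Math.} \textbf{os-14} (1943), 82--85.

\bibitem{Franel}
J.~Franel, Les suites de Farey et le probl\`eme des nombres premiers, \emph{Nachr. Ges. Wiss. G\"ottingen, Math.-Phys. Kl.} (1924), 198--201.

\bibitem{Helfgott}
H.~A. Helfgott, Minor arcs for Goldbach's problem, arXiv:1205.5252.

\bibitem{KW}
J.~Kaczorowski and K.~Wiertelak, Oscillations of the remainder term related to the Euler totient function, \emph{J. Number Theory} \textbf{130} (2010), 2683--2700.

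\bibitem{Mayer}
A.~E. Mayer, On neighbours of higher degree in Farey series, \emph{Quart. J. Math.} \textbf{os-13} (1942), 185--192.

\bibitem{Mirsky}
L.~Mirsky, Summation formulae involving arithmetic functions, \emph{Duke Math. J.} \textbf{16} (1949), 261--272.

\bibitem{Ramare}
O.~Ramar\'e, Explicit estimates on several summatory functions involving the Moebius function, \emph{Math. Comp.} \textbf{84} (2015), 1359--1387.

\bibitem{vanDoorn}
W.~van Doorn, Improved bounds for the Mayer--Erd\H{o}s phenomenon on similarly ordered Farey fractions, arXiv:2509.00121, 2025.

\bibitem{WXZ}
Y.~Wang, M.~Xie and Z.~Zhao, An exact formula for Erd\H{o}s' problem 1005, arXiv:2608.15681, 2026.

\end{thebibliography}
\end{document}
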